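\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb Z}

\title{A Finite Reduction of Alspach's Conjecture in Every Valency\\ for Abelian Groups of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alspach conjectured that every connected Cayley graph of even valency on a finite abelian group decomposes into Hamiltonian cycles. We prove that, for groups of odd order, the conjecture is a finite problem in each valency. A graph of valency $2k$ has a canonical Cayley subgraph, its core, with at most $(486k^2)^k$ vertices. If the group has order at least $9k(486k^2)^{6k}$ and the core has a Hamilton decomposition, then so does the whole graph. It follows that the conjecture holds in valency eight for all sufficiently large groups of odd order. The main input is a theorem on graph bundles: a bundle whose fiber is Hamilton decomposable of odd order, and whose base is Hamilton decomposable and sufficiently large, is Hamilton decomposable. No restriction is placed on the density of the fiber or on the twisting. The proof uses chains of rotations to prescribe one endpoint of every path in a system of edge-disjoint Hamiltonian paths, and then moves these endpoints as tokens in a sliding puzzle.
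\end{abstract}

\section{Introduction}

Every connected Cayley graph on a finite abelian group of order at least three has a Hamiltonian cycle. The basic packing question is whether \emph{all} of its edges can be arranged into such cycles. Alspach conjectured in 1984 that they can whenever the valency is even \cite{Alspach}. The conjecture is known in valency four by Bermond--Favaron--Mah\'eo \cite{BFM}, and in valency six for groups of odd order by Westlund--Liu--Kreher \cite{WLK}. Liu proved it for minimal generating sets of groups of odd order, and under a stronger minimality assumption for even order \cite{Liu96,Liu03}. The related problem for Cartesian products was studied by Aubert--Schneider \cite{AS} and Stong \cite{Stong}. On the directed side, Darijani--Miraftab--Witte Morris \cite{DMM} and Park \cite{ParkPaths} packed two Hamiltonian paths in two-generated abelian Cayley digraphs, and Park decomposed the equal-side directed tori \cite{ParkTori}.

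The results on Alspach's conjecture just listed either treat at most three generators or assume that no generator is redundant. We allow any number of generators and arbitrary relations among them. We show that, in odd order, all the difficulty of a large graph is contained in a subgraph of bounded size.

Let $G$ be an abelian group of odd order, and let $S$ be a list of $k$ nonzero elements generating $G$. The graph $\Cay(G;S)$ has an edge $\{x,x+s\}$ for every $x\in G$ and every term $s$ of $S$. It has valency $2k$, and it is simple exactly when no two terms are equal or opposite. Let $H$ be the smallest subgroup such that each $s\in S$ either belongs to $H$ or has order at least $486k^2$ in $G/H$. We call $\Cay(H;S\cap H)$ the \emph{core} of $\Cay(G;S)$. Lemma~\ref{lem:core} shows that the core is well defined and connected, and that $|H|\le(486k^2)^k$. A one-vertex core is regarded as Hamilton decomposable. Put
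\[
        N(k)=9k\,(486k^2)^{6k}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Cay(G;S)$ be a connected simple Cayley graph of valency $2k$ on an abelian group of odd order $|G|\ge N(k)$. If its core has a Hamilton decomposition, then so does $\Cay(G;S)$.
\end{theorem}

Under these hypotheses the core has bounded order and smaller valency than the graph. This gives the following two consequences.

\begin{corollary}[Finite reduction]\label{cor:finite}
Fix $k\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Alspach's conjecture holds for all graphs of odd order and valency at most $2k$ if and only if it holds for those with fewer than $N(k)$ vertices.
\item If it holds for all graphs of odd order and valency less than $2k$, then it has only finitely many counterexamples of odd order and valency $2k$.
\end{enumerate}
\end{corollary}

Thus a smallest counterexample of odd order $n$, if one exists, has valency $\Omega(\log n/\log\log n)$.

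\begin{corollary}\label{cor:eight}
Every connected simple $8$-regular Cayley graph on an abelian group of odd order at least $N(4)$ has a Hamilton decomposition. In any valency $2k$, the same holds for odd order at least $N(k)$ whenever the core has valency at most six, has prime order, is complete, or is defined by a minimal generating set.
\end{corollary}

The proof rests on a theorem that does not mention groups. Let $X$ be a simple graph and $Y$ a loopless multigraph. An \emph{$X$-bundle over $Y$} has a copy of $X$, called a \emph{fiber}, for each vertex of $Y$. For each edge of $Y$, it has a perfect matching between the two corresponding fibers that defines an isomorphism between them. The Cartesian product is the case in which all these isomorphisms are the identity.

\begin{theorem}[Bundle theorem]\label{thm:bundle}
Let $X$ be a simple Hamilton decomposable graph of odd order $m\ge3$. Let $Y$ be a multigraph with at least $9bm^5$ vertices that decomposes into $b\ge1$ Hamiltonian cycles. Then every $X$-bundle over $Y$ has a Hamilton decomposition.
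\end{theorem}

The difficult case is a dense fiber over a cycle. Suppose $X$ decomposes into $a$ Hamiltonian cycles. The classical constructions \cite{AS,BFM,Liu96,Stong} join cycles in neighboring fibers by exchanging colors around a $4$-cycle. This uses $2a$ of the $m$ edges between two fibers, and $2a$ may be as large as $m-1$. Even for the product of $X$ with an odd cycle, Stong's theorem requires $a\le3$ or $m\ge6a-3$.

We instead let each of the $a$ cycles use just one edge between consecutive fibers. It must then traverse each fiber as a Hamiltonian path, and after one circuit of the base it must return to its starting point. Park's lifting of strongly switchable pairs \cite{ParkPaths} threads two Hamiltonian paths through successive layers in a similar way. Here we must thread all $a$ paths, close them up, and make the unused edges form one more Hamiltonian cycle. Our rotation chains adapt the construction in Lov\'asz's path decomposition theorem \cite{Lovasz}; each individual step is a P\'osa rotation \cite{Posa}. The closing argument is an elementary case of the token puzzles studied by Wilson \cite{Wilson}.

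The base of the bundle is handled by the next theorem, in which parallel edges are allowed.

\begin{theorem}\label{thm:long}
Let $Q$ be an abelian group of odd order generated by $s_1,\ldots,s_b$, where each $s_i$ has order at least $486b^2$. Then the multigraph $\Cay(Q;s_1,\ldots,s_b)$ has a Hamilton decomposition.
\end{theorem}

We do not prove Alspach's conjecture itself. Groups of even order are not treated, and the finite check in Corollary~\ref{cor:finite} is not carried out. The remaining obstacles are described at the end of the paper.

\section{Preliminaries}

We use two results from the literature. The first is needed only for Corollary~\ref{cor:eight}, and the second only for Theorem~\ref{thm:long}.

\begin{theorem}[Known cases \cite{BFM,WLK,Liu96}]\label{thm:known}
A connected simple Cayley graph $\Cay(G;S)$ on an abelian group of odd order has a Hamilton decomposition if its valency is at most six, or if $S$ is a minimal generating set.
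\end{theorem}

\begin{theorem}[Independent transversals, Haxell \cite{Haxell}]\label{thm:haxell}
Let $\Delta\ge1$. Suppose the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$. Then some independent set contains one vertex from each class.
\end{theorem}

We view a $2$-factorization as an edge-coloring in which every color is a $2$-factor. Consider a $4$-cycle $vv'w'w$ in which $vv'$ and $ww'$ have one color, while $vw$ and $v'w'$ have another. \emph{Switching} this square means exchanging the two colors on its four edges. The result is again a $2$-factorization. The following standard facts are immediate.

\begin{lemma}[Switching]\label{lem:switch}
Switching has the following effect on the color of $vv'$ and $ww'$.
\begin{enumerate}[label=(\roman*)]
\item If these edges lie on different cycles, the two cycles are joined into one.
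\item If they lie on one cycle, which traverses them as $v\to v'$ and $w\to w'$, then that cycle is replaced by one cycle on the same vertices.
\end{enumerate}
The other cycles of this color are unchanged.
\end{lemma}

\section{Hamiltonian paths with prescribed endpoints}\label{sec:tiles}

Throughout this section, $X$ is a simple graph of odd order $m\ge3$, and $C_1,\ldots,C_a$ is a Hamilton decomposition of $X$. In particular, $a\le(m-1)/2$.

\subsection{Configurations and tiles}

A \emph{configuration} is an injective map $\kappa\colon\{1,\ldots,a\}\to V(X)$. We say that \emph{token $i$} is at $\kappa(i)$. The other $m-a$ vertices are the \emph{holes} of $\kappa$.

\begin{definition}[Tile]
A \emph{tile} from $\kappa$ to $\lambda$ is a partition of $E(X)$ into $P_0,P_1,\ldots,P_a$, together with an orientation of $P_0$, such that:
\begin{enumerate}[label=(\roman*)]
\item for $i\ge1$, $P_i$ is a Hamiltonian path from $\kappa(i)$ to $\lambda(i)$;
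\item the tails of the arcs of $P_0$ are $\kappa(1),\ldots,\kappa(a)$, and their heads are $\lambda(1),\ldots,\lambda(a)$ in some order, each occurring once;
\item $P_0$ has no directed cycle.
\end{enumerate}
Reversing all paths and arcs of a tile $W$ gives a tile $W^*$ from $\lambda$ to $\kappa$.
\end{definition}

Consider a row of copies of $X$ in which corresponding vertices of consecutive copies are joined by edges, called \emph{rungs}. The $m$ rungs between two consecutive copies form a \emph{level}. We include a level at each end of the row.

Place a tile in each copy, so that each tile ends in the configuration where the next one begins. Every level then carries a configuration. Give color $i$ to the edges of each $P_i$. On each level, give color $i\ge1$ to the rung at token $i$, and color $0$ to the rungs at the holes.

\begin{lemma}[Stacking tiles]\label{lem:stack}
In this coloring, each color $i\ge1$ is one path through all the vertices of the row. Color $0$ consists of $m-a$ disjoint paths that cover the row, each using exactly one rung of every level. If the row is $W,W^*$, then each path of each color enters and leaves the row at copies of the same vertex of $X$.
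\end{lemma}

\begin{proof}
The assertion for $i\ge1$ is clear. In a tile from $\kappa$ to $\lambda$, the arcs of $P_0$ partition $V(X)$ into directed paths, some of which may be single vertices. Their last vertices are exactly the holes of $\kappa$, and their first vertices are exactly the holes of $\lambda$. Each of these paths therefore joins a rung of color $0$ on the left to one on the right. The tile $W^*$ retraces the paths of $W$, which gives the last assertion.
\end{proof}

\subsection{Rotation chains}

The next lemma is the main step. It prescribes all the initial vertices of a tile and one entire path.

\begin{lemma}[Prescribed tiles]\label{lem:tile}
Let $\kappa$ be a configuration, let $1\le i\le a$, and put $u=\kappa(i)$. Let $C$ be any one of $C_1,\ldots,C_a$, and let $u,x,u'$ be consecutive vertices of $C$.
\begin{enumerate}[label=(\roman*)]
\item There is a tile from $\kappa$ to some configuration $\lambda$ in which $P_i=C-ux$.
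\item Suppose $u'$ is a hole of $\kappa$, and let $\kappa'$ be obtained by moving token $i$ to $u'$. Then the tile in (i) can be chosen so that there is also a tile from $\kappa'$ to the same $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $C$ aside for token $i$. Process the other tokens one at a time, beginning with the token at $x$ if there is one. When a set $J$ of tokens has been processed, we will have used $|J|$ cycles other than $C$. Their edges will be partitioned into Hamiltonian paths $P_j$ $(j\in J)$ and $|J|$ arcs, with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $P_j$ starts at $\kappa(j)$, and the terminal vertices of these paths are distinct; call their set $E$;
\item the tails of the arcs are the vertices $\kappa(j)$, $j\in J$, and the set of heads is $E$;
\item $E$ contains neither $x$ nor the position of an unprocessed token other than token $i$.
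\end{enumerate}

Let $j$ be the next token, and put $w=\kappa(j)$. Let $r\ge1$ be the number of unused cycles other than $C$. Apart from $i$ and $j$, there are $r-1$ unprocessed tokens. By (a) and (c), $w$ is an interior vertex of every path constructed so far.

For $v\in E$, take the path ending at $v$, and let $f(v)$ be the neighbor of $w$ on this path on the side of $v$. The edges $wf(v)$ belong to different paths. Since $X$ is simple, $f$ is injective.

The $r$ unused cycles give $2r$ neighbors of $w$, and none of them is in the image of $f$. From each such neighbor $v_0$, form a chain $v_0,v_1,\ldots,v_q$ by putting $v_{t+1}=f(v_t)$ as long as $v_t\in E$. Injectivity shows that the chains are finite, have no repeated vertex, and are pairwise disjoint. They therefore end at $2r$ distinct neighbors of $w$ outside $E$. At most $r$ of these are forbidden by (c), namely $x$ and the positions of the $r-1$ remaining tokens. Choose a chain whose last vertex $v_q$ is not forbidden.

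Let $C'$ be the unused cycle containing $wv_0$, and put $P_j=C'-wv_0$. This path runs from $w$ to $v_0$. For each $0\le t<q$, take the old path ending at $v_t$, add the edge $wv_t$, and delete the edge $wv_{t+1}$. This rotation gives a Hamiltonian path with the same initial vertex and with terminal vertex $v_{t+1}$. The $q$ rotations act on different paths, and each uses the edge released by the preceding operation. At the end, the edge $wv_q$ is left over; add it as the arc $w\to v_q$. The set of terminal vertices is now $E\cup\{v_q\}$, so (a)--(c) are maintained.

When all tokens other than $i$ have been processed, put $P_i=C-ux$ and add the arc $u\to x$. For (ii), use instead $P_i=C-u'x$ and the arc $u'\to x$. In both cases $P_i$ ends at $x$, so the final configuration is the same.

It remains to exclude directed cycles. Give $x$ rank $1$ and $u$ rank $2$. In case (ii), also give $u'$ rank $2$. Give the remaining token positions ranks $3,4,\ldots$ in the order of processing, and give all other vertices rank $0$.

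An arc whose tail has rank at least $3$ decreases the rank, by (c). So does the arc into $x$. If there is an arc out of $x$, it was constructed first, so its head is not the position of any token other than possibly $i$. Its head is also different from $u$ and $u'$, because the edges $xu$ and $xu'$ belong to $C$ and $X$ is simple. That head therefore has rank $0$. Thus every arc decreases the rank.
\end{proof}

\begin{example}[A rotation in $K_7$]
Let $C_d$ consist of the edges of difference $\pm d$ in $\Z_7$, for $d=1,2,3$. Put tokens $1,2,3$ at $0,5,3$, and take $i=1$, $C=C_1$, $x=6$.

For token $2$, delete the edge $\{5,1\}$ from $C_3$, obtaining the path $5,2,6,3,0,4,1$. For token $3$, delete $\{3,1\}$ from $C_2$. The vertex $1$ is already terminal, and the chain is $1,0$. After the rotation,
\[
P_1=(0,1,2,3,4,5,6),\quad P_2=(5,2,6,3,1,4,0),\quad P_3=(3,5,0,2,4,6,1).
\]
The remaining edges form the directed paths $3\to0\to6$ and $5\to1$.
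\end{example}

\subsection{Steering the tokens}

A \emph{move} takes a token to a hole at distance two along one of $C_1,\ldots,C_a$. By Lemma~\ref{lem:tile}(ii), every move is realized by a row of two tiles, the second being the reverse of a tile from the new configuration.

\begin{lemma}[Steering]\label{lem:steer}
For any configurations $\kappa,\kappa'$ and any $\ell\ge m^4+1$, there is a row of exactly $\ell$ tiles from $\kappa$ to $\kappa'$.
\end{lemma}

\begin{proof}
Let $Z$ join the pairs of vertices at distance two along $C_1$. Since $m$ is odd, $Z$ is a cycle through all $m$ vertices. Fix an orientation of $Z$.

\medskip
\noindent\emph{Equal cyclic orders.}
Suppose two configurations have their tokens in the same cyclic order on $Z$. We claim that at most $m^2$ moves take one to the other. Number the tokens in this order, and lift their present and desired positions to integers
\[
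 x_1<\cdots<x_a<x_1+m,\qquad y_1<\cdots<y_a<y_1+m.
\]
Any two of the numbers $y_i-x_i$ differ by less than $m$. After adding a common multiple of $m$ to the $y_i$, we may assume $0\le y_i-x_i<2m$ for every $i$.

If a token has not reached its target and the next vertex is occupied, then the token there has not reached its target either. Since there is a hole, some token can always advance toward its target until all have arrived. This takes fewer than $2am\le m^2$ moves.

\medskip
\noindent\emph{Changing the cyclic order.}
This is needed only if $a\ge3$. The cycle $C_1$ is recovered from $Z$ by taking steps of length $(m+1)/2$. Hence $C_2$ has two vertices $x,y$ at distance two that are not adjacent on $Z$. Name them so that the shorter part of $Z$ between them runs forward from $x$ to $y$. The shorter part has an interior vertex, and the longer part has at least $(m-1)/2\ge a$ interior vertices.

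Given two cyclically consecutive tokens, use at most $m^2$ moves to put the first at $x$, the second at the successor of $x$, and all other tokens in the interior of the longer part. Then move the first token to $y$. This transposes the two tokens in the cyclic order.

At most $\binom a2$ transpositions are needed. Any two configurations are therefore joined by at most
\[
        \binom a2(m^2+1)+m^2\le\frac{m^4}{2}
\]
moves, and hence by an even number of tiles not exceeding $m^4$. If $\ell$ is odd, begin with an arbitrary tile from $\kappa$, and apply this conclusion to the configuration where it ends. Finally, append pairs $W,W^*$ until the length is $\ell$.
\end{proof}

\section{The bundle theorem}\label{sec:bundle}

We now stack tiles along one Hamiltonian cycle of the base. Only color $0$ and the lifts of the other base cycles can then be disconnected. Each will be repaired by switching squares with color $1$. To keep color $1$ connected, we arrange that its direction through one side of each square can be reversed at will.

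\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Let $D_1,\ldots,D_b$ be a Hamilton decomposition of $Y$. Label the vertices of $Y$ by $\Z_n$ in their order on $D_1$. The bundle edges over $D_1$ are the rungs. Over any proper interval of $D_1$, the rungs identify the fibers with one another, so Section~\ref{sec:tiles} applies.

For $j\ge2$, let $F_j$ be the $2$-factor formed by the edges over $D_j$. Each cycle of $F_j$ contains an edge over every edge of $D_j$. In particular, $F_j$ has at most $m$ cycles.

If $yz$ is an edge of $Y$ and $e$ is an edge of the fiber over $y$, let $e'$ be its image under the matching over $yz$. The edges $e,e'$ and the two matching edges between them form a \emph{square over $yz$}.

\medskip
\noindent\emph{Step 1: reserving edges of the base.}
Reserve $m-1$ edges of each of $D_1,\ldots,D_b$, so that ends of different reserved edges are at distance at least $m^4+3$ along $D_1$. This can be done greedily. Each reserved edge excludes at most $2(2m^4+5)$ vertices, and hence at most $8m^4+20\le9m^4$ edges of any given $D_j$. Fewer than $bm$ edges are reserved, and $n\ge9bm^5$.

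Write every reserved edge as $yz$, where $z=y+\delta$ and $1\le\delta\le n/2$.

\medskip
\noindent\emph{Step 2: choosing squares for $F_2,\ldots,F_b$.}
Fix $j\ge2$. If $F_j$ is disconnected, take a reserved edge $yz$ of $D_j$. Every cycle of $F_j$ meets the fiber over $y$, and this fiber is connected. Some edge $e$ of the fiber therefore has its ends on different cycles. Replacing the two matching edges of the corresponding square by $e,e'$ joins these cycles.

Every cycle still contains an edge over each unused reserved edge of $D_j$, so we can repeat. We obtain a sequence of at most $m-1$ squares, over distinct reserved edges, whose replacements turn $F_j$ into a Hamiltonian cycle. For now we only record these squares.

\medskip
\noindent\emph{Step 3: prescribing tiles at the recorded squares.}
Consider a recorded square over $yz$, with sides $e,e'$. Choose a vertex $u$ of fiber $z$ that is not on $e'$. Choose a configuration $\kappa$ on the level between $z-1$ and $z$ with $\kappa(1)=u$.

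Let $C$ be the cycle containing $e'$ in a Hamilton decomposition of fiber $z$, and let $x^+,x^-$ be the neighbors of $u$ on $C$. Lemma~\ref{lem:tile}(i) gives tiles $W_+,W_-$ from $\kappa$ with
\[
        P_1=C-ux^+\qquad\text{and}\qquad P_1=C-ux^-,
\]
respectively. Both paths start at $u$ and contain $e'$, and they traverse $e'$ in opposite directions. Place $W_+$ in fiber $z$ and $W_+^*$ in fiber $z+1$.

We also need $e$ to receive color $1$. If $\delta\ge m^4+2$, place in fiber $y$ any tile whose path $P_1$ contains $e$; Lemma~\ref{lem:tile}(i) supplies one.

If $\delta\le m^4+1$, identify the fibers $y,y+1,\ldots,z$ by the rungs. Let $\widetilde C$ be the cycle containing $e$ in a Hamilton decomposition, and let $g\ne e$ be an edge of $\widetilde C$ at $u$. Take a tile $U$ from $\kappa$ with $P_1=\widetilde C-g$. Place $U^*,U,U^*,\ldots$ in the fibers $z-1,z-2,\ldots,y$. Their configurations match, and $e$ has color $1$ in fiber $y$.

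\medskip
\noindent\emph{Step 4: prescribing tiles at the reserved edges of $D_1$.}
Let $yz$ be a reserved edge of $D_1$, so $z=y+1$. Choose a cycle $C$ in a Hamilton decomposition of fiber $z$. Choose a configuration $\kappa$ on the level $yz$ whose tokens occupy consecutive vertices of $C$. The holes then form a path of $C$.

Define $W_+,W_-$ as in Step 3, with $u=\kappa(1)$. Place $W_+^*,W_+,W_+^*$ in the fibers $y,z,z+1$. Every edge of $C$ joining two holes has color $1$ in both fibers $y$ and $z$. It also lies in the path $P_1$ of $W_-$, which traverses it in the direction opposite to that of $W_+$.

\medskip
\noindent\emph{Step 5: filling the gaps.}
The prescribed fibers form intervals of $D_1$. By Step 1 and the case distinction in Step 3, consecutive intervals are separated by at least $m^4+1$ unprescribed fibers. Fill each gap using Lemma~\ref{lem:steer}.

The configurations now match on every level around $D_1$. By Lemma~\ref{lem:stack}, colors $1,\ldots,a$ are Hamiltonian cycles of the bundle. Color $0$ is a $2$-factor, each of whose cycles contains a rung of every level. Together with $F_2,\ldots,F_b$, these colors form a $2$-factorization.

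\medskip
\noindent\emph{Step 6: switching.}
Consider one of the prescribed pairs $W_+,W_+^*$, in fibers $z,z+1$. By Lemma~\ref{lem:stack}, replacing it by $W_-,W_-^*$ changes neither the colors of the rungs entering these two fibers nor the way in which their paths pair those rungs. The replacement therefore preserves the number of cycles of every color. It also preserves which edges outside these two fibers lie on a common cycle. Its useful effect is to reverse the direction in which color $1$ traverses $e'$ relative to $e$.

Make this replacement if necessary, so that Lemma~\ref{lem:switch}(ii) applies to color $1$, and then switch the square. Color $1$ remains a Hamiltonian cycle. Operations at different reserved edges involve disjoint sets of fibers, so this choice is available at each of them in turn.

Apply the operation first to the squares recorded in Step 2. Each $F_j$ becomes a Hamiltonian cycle.

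Now suppose color $0$ is disconnected, and take an unused reserved edge $yz$ of $D_1$. Every cycle of color $0$ still contains a rung of this level. The holes form a path of $C$, so two holes adjacent on $C$ have rungs on different cycles. These rungs and the two copies of the edge between them form a square of the kind prepared in Step 4. The same operation joins the two cycles, by Lemma~\ref{lem:switch}(i), and keeps color $1$ Hamiltonian.

Color $0$ initially has at most $m-a$ cycles, so the $m-1$ reserved edges suffice. At the end, every color is a Hamiltonian cycle.
\end{proof}

\section{Generators of large order}\label{sec:long}

We prove Theorem~\ref{thm:long}. Initially, give color $i$ to the edges defined by $s_i$. The cycles of color $i$ then run through the cosets of $\langle s_i\rangle$.

\subsection{Blocks}

Let $i<j$ and $w\in Q$, and suppose the nine vertices
\[
        w+\alpha s_i+\beta s_j,\qquad \alpha,\beta\in\{-1,0,1\},
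\]
are distinct. The grid on these vertices is the \emph{$(i,j)$-block with center $w$}. In the initial coloring it consists of three paths of length two in color $i$ and three in color $j$. We call these paths its \emph{lines}.

The block contains four squares. A \emph{diagonal switch} switches two of them that meet only at $w$. There are two possible diagonal switches.

\begin{lemma}[Diagonal switches]\label{lem:block}
Suppose a block has its initial colors in some $2$-factorization. Fix either of its two colors.
\begin{enumerate}[label=(\roman*)]
\item If the three lines of this color lie on different cycles, then both diagonal switches join those cycles into one.
\item If the three lines lie on one cycle, then at least one diagonal switch replaces it by one cycle on the same vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by applying Lemma~\ref{lem:switch}(i) twice.

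For (ii), write the lines in order as paths from $l_t$ to $r_t$, for $t=1,2,3$. The two diagonal switches replace them by paths on the same nine vertices with endpoint pairings
\[
 M_+=\{l_1l_2,\ r_2r_3,\ l_3r_1\},\qquad
 M_-=\{l_2l_3,\ r_1r_2,\ l_1r_3\}.
\]
The rest of the cycle defines a pairing $M$ of the six endpoints, and $M$ contains no pair $l_tr_t$. Two pairings of six points form a single cycle exactly when they have no common pair.

If both switches failed, $M$ would contain a pair from $M_+$ and a disjoint pair from $M_-$. The only possibilities are
\[
 \{l_1l_2,r_1r_2\},\qquad \{r_2r_3,l_2l_3\},\qquad \{l_3r_1,l_1r_3\}.
\]
They force $l_3r_3$, $l_1r_1$, or $l_2r_2$, respectively, to belong to $M$. This is a contradiction.
\end{proof}

\begin{lemma}[Connecting triples]\label{lem:triples}
Let $A$ be an abelian group of odd order generated by $t_1,\ldots,t_r$. There is a sequence of triples of the form $\{x-t_i,x,x+t_i\}$ with the following property. Starting from the partition of $A$ into singletons, merge the classes meeting each triple in turn. Then each step merges three distinct classes, and one class remains at the end.
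\end{lemma}

\begin{proof}
Use induction on $r$, the trivial group requiring no triples. Let $A'=\langle t_1,\ldots,t_{r-1}\rangle$, which has odd index $q$. Use a translate of the sequence for $A'$ in every coset. Then use the triples $\{(h-1)t_r,ht_r,(h+1)t_r\}$ for $h=1,3,\ldots,q-2$.
\end{proof}

\subsection{Choosing and switching the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Put $Q_j=\langle s_1,\ldots,s_j\rangle$. We work in stages. After stage $j$, the cycles of each color $i\le j$ will have the cosets of $Q_j$ as their vertex sets, and the later colors will be untouched. This holds initially for $j=1$. We first specify all the blocks needed in the subsequent stages.

Fix $j\ge2$ and a coset $R$ of $Q_j$. Put $q=|Q_j:Q_{j-1}|$. List the cosets of $Q_{j-1}$ in $R$ as $R_0,\ldots,R_{q-1}$, with $R_{h+1}=R_h+s_j$. Let $R^\circ=R$ if $q=1$. Otherwise, let $R^\circ$ be the union of the $R_h$ with $h$ odd. We make two kinds of request.

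\begin{enumerate}[label=(\Alph*)]
\item Apply Lemma~\ref{lem:triples} to $Q_j/\langle s_j\rangle$, with the generators $s_1,\ldots,s_{j-1}$, and translate the result to $R$. For each triple, say with direction $s_i$ and middle coset $E$, request an $(i,j)$-block with center in $E\cap R^\circ$.
\item For each $i<j$ and each odd $h<q$, request an $(i,j)$-block with center in $R_h$.
\end{enumerate}

Every allowed center gives nine distinct vertices, because three parallel lines of the block lie in distinct cosets.

A coset of $\langle s_j\rangle$ meets the sets $R_h$ equally often. Since $q$ is odd, at least one third of its vertices lie in $R^\circ$. Each request of kind (A) thus has at least $162b^2$ candidate blocks. Each request of kind (B) has at least $|Q_{j-1}|\ge486b^2$.

Form a graph whose vertices are the pairs consisting of a request and one of its candidates. Join two pairs from different requests when their blocks share a vertex. A vertex of $Q$ belongs to at most $9\binom b2$ blocks, and each block is a candidate for at most one request of each kind. The maximum degree is therefore at most
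\[
        9\cdot9\binom b2\cdot2\le81b^2.
\]
Theorem~\ref{thm:haxell} gives pairwise vertex-disjoint blocks for all the requests of all the stages. In particular, each chosen block retains its initial colors until it is used.

We now carry out stage $j$ in $R$. Use the blocks of kind (A) in the order given by Lemma~\ref{lem:triples}. At each such $(i,j)$-block, the three lines of color $j$ lie on different cycles, so either diagonal switch joins them.

If $q=1$, the lines of color $i$ lie on the single cycle of that color in $R$. Choose a diagonal switch that keeps it connected. If $q>1$, these lines lie in $R_{h-1},R_h,R_{h+1}$ for some odd $h$. During this stage we change the partition into cycles of color $i$ only by merging triples of this form. Different triples overlap only at their ends, so the three sets lie either on one cycle or on three different cycles. In the first case choose a switch that keeps the cycle connected. In the second case either switch merges the triple.

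Color $j$ is now one cycle on $R$. For each $i<j$ and each odd $h<q$ whose triple has not yet been merged in color $i$, use the corresponding block of kind (B). By Lemma~\ref{lem:block}, one of its diagonal switches merges the triple in color $i$ and keeps color $j$ connected on $R$.

This completes stage $j$. Since $Q_b=Q$, the last stage gives a Hamilton decomposition.
\end{proof}

\section{The finite reduction}

\begin{lemma}[The core]\label{lem:core}
Let $S$ be a list of $k$ generators of a finite abelian group $G$, and put $L=486k^2$. There is a unique smallest subgroup $H$ such that every $s\in S$ either belongs to $H$ or has order at least $L$ modulo $H$. It is generated by $S\cap H$, and $|H|\le L^k$.
\end{lemma}

\begin{proof}
Start with the trivial subgroup. Whenever some $s\in S$ has order strictly between $1$ and $L$ modulo the current subgroup, adjoin $s$. There are at most $k$ steps, and each multiplies the order by less than $L$. The final subgroup has the required property. By induction on the steps, any other subgroup with that property contains every adjoined element.
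\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be given by Lemma~\ref{lem:core}, and put $m=|H|$. Since $|G|\ge N(k)>m$, the list $B$ of generators outside $H$ is nonempty. Let $b\le k$ be its length.

The images of these generators generate $G/H$, and each has order at least $486k^2\ge486b^2$. By Theorem~\ref{thm:long}, the quotient multigraph $Y=\Cay(G/H;B)$ decomposes into $b$ Hamiltonian cycles. If $m=1$, this proves the theorem.

Otherwise, the core $X=\Cay(H;S\cap H)$ is a simple Hamilton decomposable graph of odd order $m\ge3$. Each coset of $H$ induces a copy of $X$. For $s\in B$, translation by $s$ is an isomorphism between the copies on $x+H$ and $x+s+H$. Thus $\Cay(G;S)$ is an $X$-bundle over $Y$. Finally,
\[
        |V(Y)|=\frac{|G|}{m}\ge9kL^{5k}\ge9bm^5,
\]
so Theorem~\ref{thm:bundle} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
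The function $N$ is increasing. Consider a counterexample of odd order at least $N(k)$ and valency at most $2k$. By Theorem~\ref{thm:main}, its core is also a counterexample of odd order. The core has fewer than $N(k)$ vertices. It also has smaller valency, since some generator lies outside $H$. These two observations give (i) and (ii), respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eight}]
For $k=4$ and $|G|\ge N(4)$, the core has valency at most six. Theorem~\ref{thm:known} decomposes cores of valency at most six and cores defined by minimal generating sets. In a core of prime order, each generator already defines a Hamiltonian cycle. A complete core of odd order is decomposed by Walecki's construction. In each case, apply Theorem~\ref{thm:main}.
\end{proof}

\section*{Further directions}

The hypothesis on the core cannot be removed without proving something about small graphs. Suppose $X$ has valency $2a$ and $X\mathbin{\square}C_n$ has a Hamilton decomposition. Restricting the cycles to one fiber partitions $X$ into $a+1$ linear forests. An unconditional form of Theorem~\ref{thm:main} would therefore imply the linear arboricity conjecture for every abelian Cayley graph of odd order. It would be interesting to know whether a decomposition into linear forests can replace the Hamilton decomposition in Section~\ref{sec:tiles}.

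Odd order is used in two places. Lemma~\ref{lem:steer} fails for bipartite fibers, since every tile sends each token to the opposite vertex class. Some twists then force a Hamiltonian cycle to use an even number of rungs on each level. Lemma~\ref{lem:triples} fails for even order because each triple lowers the number of classes by two. An extension to all abelian groups must deal with both parity conditions.

Finally, the bound in Theorem~\ref{thm:bundle} comes largely from moving one token at a time. Dense twisted fibers over short odd cycles lie beyond this method, and they appear to be the main obstacle to settling the remaining finite range.

\end{document}
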